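\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tmix}{\tau_{\mathrm{mix}}}
\newcommand{\sub}{2^{O(\sqrt{\log n})}}
\newcommand{\tO}{\tilde O}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{A Short Proof of Distributed Routing and PRAM Simulation\\ in Almost Mixing Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ghaffari and Li [DISC'18] that multicommodity routing takes $\tmix\cdot\sub$ rounds in the CONGEST model, where $\tmix$ is the mixing time of the network. We also reprove their simulation of PRAM algorithms with the same slowdown.

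The original proof builds a hierarchy of random graphs and then steers packets through it. We keep its operation of gluing two paths, but we never steer a packet through a hierarchy. To connect the pairs of a fixed matching, we use nested blocks of sizes $2^{k^2}$ in which the blocks of size two are the matched pairs. One Chernoff bound and the identity $(k+1)^2+(k-1)^2-2k^2=2$ then handle every level. A sorting network is a short sequence of fixed matchings, and both theorems follow by sorting.
\end{abstract}

\section{Introduction and Related Work}

This paper simplifies the proof of a basic tool of distributed computing: a network in which random walks mix quickly can route any balanced set of requests, and can therefore act as a shared-memory machine. Ghaffari, Kuhn, and Su~\cite{GKS} solved the routing problem in $\tmix\cdot2^{O(\sqrt{\log n\log\log n})}$ rounds. Ghaffari and Li~\cite{GL} improved this to $\tmix\cdot\sub$ and derived the simulation of parallel algorithms. We recall the two models and then compare their proof with ours.

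\para{The Distributed Model (CONGEST~\cite{Peleg}):}
The network is a connected simple graph $G=(V,E)$ with $n\ge2$ nodes and $m$ edges. Nodes have distinct $O(\log n)$-bit identifiers and know their incident edges. In a round, one $O(\log n)$-bit message may cross each edge in each direction. Local computation and storage are free.

\para{The Parallel Model (PRAM):}
Numbered processors share a memory of $O(\log n)$-bit words, and each reads or writes one cell per step. Concurrent accesses are allowed. Among concurrent writes to a cell, an arbitrary one succeeds.

\para{What Does the Known Proof Need?}
The proof in~\cite{GL} has two halves. The first embeds a random graph using a lemma of~\cite{GKS}, partitions its nodes at random, and obtains a random graph on each part by gluing pairs of edges that lead from a common node into that part. This is repeated, with concentration bounds for the part sizes, the numbers of pairs and the new degrees, until the graphs are complete. The second half moves packets down this hierarchy. It needs limited independence to locate the destinations and a probabilistic analysis of the load at each level. Both halves rely on a composition lemma for embeddings and on scheduling by random delays. The PRAM simulation adds a randomized construction of aggregation trees.

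\para{What Can Be Left Out?}
We keep the random walks and nested partitions of~\cite{GKS} and the gluing of~\cite{GL}. Two observations remove the other steps.

First, \emph{for a matching known to everyone, the second half is unnecessary}. Choose the partitions so that they end with the matched pairs. A random graph on a part of size two is then already the connection we want. Known matchings suffice, because they let us run a sorting network, and sorting brings each request next to its destination deterministically.

Second, \emph{the partitions can be fixed, with parts of size exactly $2^{k^2}$}. The number of subparts then falls by a factor of four per level, which pays exactly for the paths lost in gluing and selecting. Every level has the same invariant, preserved by one Chernoff bound, and the last level needs no separate argument.

The only tool we add for routing is Batcher's sorting network, whose one-paragraph proof is in the appendix. We use no lemma of~\cite{GKS,GL}.

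\subsection{Our Results}

The three theorems below are due to~\cite{GL}; our contribution is the proof. Throughout, ``w.h.p.'' means with probability $1-O(n^{-a})$ for any prescribed constant $a$, logarithms are binary, and $\tO$ hides factors polylogarithmic in $n$.

\subsubsection{Multicommodity Routing}

In multicommodity routing we must join given pairs $(s_i,t_i)$ by short paths that overlap little. The \textbf{width} of an instance is the largest number of times a node occurs as an $s_i$ or a $t_i$. Section~\ref{sec:routing} has the full definition.

\begin{definition}
Let $P$ be the transition matrix of the lazy random walk, which stays put with probability $1/2$ and otherwise moves to a uniform neighbor. Let $\pi(v)=\deg(v)/2m$. The \textbf{mixing time} $\tmix$ is the least $t$ with $|P^t(u,v)-\pi(v)|\le\pi(v)/n$ for all $u,v$.
\end{definition}

\begin{restatable}{theorem}{Main}\label{thm:main}
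Any multicommodity routing instance of width $\tO(1)$, or even of width $\sub$, can be solved w.h.p.\ in $\tmix\cdot\sub$ rounds, with congestion and dilation $\tmix\cdot\sub$.
\end{restatable}

\para{Random Graphs:}
In $G(n,d)$, every node is joined to $d$ nodes that it picks uniformly and independently. For $d=\Omega(\log n)$, this graph is well known to have $\tmix=\tO(1)$ w.h.p.\ (see Appendix~\ref{app}). So the following is a special case of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:random}
On $G(n,\Omega(\log n))$, any multicommodity routing instance of width $\tO(1)$ can be solved w.h.p.\ in $\sub$ rounds, with congestion and dilation $\sub$.
\end{theorem}

\subsubsection{Transformation}

\begin{restatable}{theorem}{Transform}\label{thm:transform}
Under the conventions of Section~\ref{sec:pram}, a $T$-step PRAM algorithm with $2m$ processors and input $G$ can be simulated on $G$ w.h.p.\ in $T\cdot\tmix\cdot\sub$ rounds.
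\end{restatable}

The applications in~\cite{GL} combine routing and this transformation with algorithms from the literature. We do not revisit them.

\subsection{Other Related Work}

To our knowledge, \cite{GL} contains the only earlier proof of the bound in Theorem~\ref{thm:main}. The later deterministic algorithms~\cite{CS,CHS} use cut-matching games and have larger overheads.

Serving memory requests by sorting is classical~\cite{NS}, as is hashing a shared memory onto modules~\cite{MV,KU}. In CONGEST, Su and Vu~\cite{SV} run a sorting network on top of the routing theorem, and Chang, Huang, and Su~\cite{CHS} reduce routing and sorting on expanders to each other. Haeupler and Paramonov~\cite{HP} reduce dynamic expander routing to maintaining an embedded hypercube, in a centralized setting with polynomial setup time. Thus passing through a fixed network is a known idea. Our point is that a fixed network is easier to embed than a general router is to build.

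Repeatedly combining two items that agree on a block of digits is also the pattern of the sieves of Blum, Kalai, and Wasserman~\cite{BKW} and Kuperberg~\cite{Kup}. Unequal digit lengths have been used in that setting, for example in~\cite{MS}.

\section{Multicommodity Routing}\label{sec:routing}

\begin{definition}
An instance of multicommodity routing is a list of node pairs $(s_i,t_i)$, where $s_i$ knows the identifier of $t_i$. A solution joins each pair by a path $P_i$, not necessarily simple, on which every node knows its predecessor and successor. Its \textbf{dilation} is the greatest length of a path. Its \textbf{congestion} is the greatest total number of traversals of an edge.
\end{definition}

Fix a large integer constant $c$ and put $r=\lceil c\log n\rceil$. We use the Chernoff bounds for a sum $X$ of independent indicators:
\[
\Pr[X<\mu/2]\le e^{-\mu/8}\ \text{ if }\mathbb EX\ge\mu,
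\qquad
\Pr[X>2\mu]\le e^{-\mu/3}\ \text{ if }\mathbb EX\le\mu .
\]
The diameter of $G$ is at most $\tmix$ by definition, and $\tmix\le n^{O(1)}$ (Appendix~\ref{app}). We treat $\tmix$ and a bound $W$ on the width as known.\footnote{One can also guess $\tmix$ by doubling. The construction in Lemma~\ref{lem:matching} fails only through a short list or an overloaded edge. Some node sees either event and can report it over a BFS tree.}

\para{Virtual nodes.}
A \textbf{port} is a node together with one of its incident edges. Using subtree sums on a BFS tree, in $O(\tmix)$ rounds the nodes learn $n$ and $m$, number themselves $1,\dots,n$, and number the ports $0,\dots,2m-1$, node by node in the same order.

Let $K$ be the least positive integer with $N:=2^{K^2}\ge4m$, and let $q=\lceil N/2m\rceil$. Then $K=O(\sqrt{\log n})$ and $q\le4^K$. The \textbf{virtual nodes} are $0,\dots,N-1$, and $x$ is hosted by the owner of port $x\bmod 2m$. Each node $v$ hosts between $2\deg(v)$ and $q\deg(v)$ of them.

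\begin{definition}
A \textbf{link} from a virtual node $x$, its \textbf{tail}, to a virtual node $y$, its \textbf{head}, is a path in $G$ between their hosts. A family of links has \textbf{cost} $t$ if the nodes have a fixed $t$-round forwarding schedule that carries one message along every link in each direction.
\end{definition}

Links from $x$ to $y$ and from $x$ to $z$ can be \textbf{glued} into a link from $y$ to $z$. Gluing disjoint pairs of links at most doubles the cost of a family: run the schedule once to bring the messages to the middle nodes, and once more to send them on. One run also suffices to tell the two ends of each new link their roles and each other's names.

The next lemma contains all the probability in the proof of Theorem~\ref{thm:main}. Put
\[
S=\tmix\cdot2^{5K}\log n=\tmix\cdot\sub .
\]

\begin{lemma}\label{lem:matching}
Let $M$ be a matching on the virtual nodes that is known to all nodes. W.h.p., in $O(S)$ rounds we can construct a family of links of cost $O(S)$ that joins every pair of $M$.
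\end{lemma}

\begin{proof}
In some canonical way, extend $M$ to a perfect matching and write down the virtual nodes pair by pair. For $0\le k\le K$, cut this sequence into intervals of length $2^{k^2}$, called \textbf{$k$-blocks}. These partitions are nested. There is one $K$-block, the $1$-blocks are the matched pairs, and the $0$-blocks are single virtual nodes.

A \textbf{$k$-table} has, for every virtual node $y$ and every $(k-1)$-block $C$ inside the $k$-block of $y$, a list of $2r$ links from $y$ into $C$. A random table is \textbf{uniform} if the heads of all its links are independent, each uniform in its block $C$. A $1$-table links every virtual node to its partner, so it suffices to construct uniform $k$-tables for $k=K,\dots,1$.

\para{Selection.}
Suppose we have a family of links such that
\begin{enumerate}
\item[(a)] their (tail, head) pairs are independent, and given the tail of a link and the $(k-1)$-block of its head, the head is uniform in that block;
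\item[(b)] for every list $(y,C)$ of a $k$-table, the expected number of links from $y$ into $C$ is at least $4r$.
\end{enumerate}
Let $y$ fill each list by drawing $2r$ of these links at random without replacement. By the Chernoff bound, a given list falls short with probability at most $e^{-r/2}$. Now reveal only the tails, the blocks of the heads, and the draws. This determines whether the selection succeeds and which links are listed, while by (a) the heads remain independent and uniform in their blocks. So, conditioned on success, we have a uniform $k$-table.

\para{From level $k+1$ to level $k$.}
Given a uniform $(k+1)$-table, glue the links of each list in consecutive pairs. Consider blocks $A\supset B\supset C$ of levels $k+1$, $k$ and $k-1$. Every $x\in A$ has a list into $B$, so we obtain $r|A|$ links whose (tail, head) pairs are uniform in $B\times B$. All these pairs, over all $B$, are independent, which gives (a). For $y\in B$, the expected number of links from $y$ into $C$ is
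\[
r|A|\cdot\frac1{|B|}\cdot\frac{|C|}{|B|}
= r\cdot2^{(k+1)^2+(k-1)^2-2k^2}=4r,
\]
which gives (b). Selection yields a uniform $k$-table of at most twice the cost.

\para{The top level.}
Every virtual node starts $w=4r\cdot4^K$ independent lazy walks of $c\tmix$ steps from its host. A walk that ends at $v$ picks a uniform port $p$ of $v$ and a uniform $j\in\{0,\dots,q-1\}$, and becomes a link with head $p+2mj$. Heads that are at least $N$ form a dummy block, and links into it are never selected. If the walks end in distribution $\pi$, the heads are uniform among $2mq\le2N$ values. Then (a) holds for $k=K$, and so does (b), because $w\cdot2^{(K-1)^2}/(2N)=4r$.

The walks do essentially end in distribution $\pi$. Let $\Pi$ be the matrix with all rows equal to $\pi$. By the definition of mixing time, $P^{\tmix}=(1-\frac1n)\Pi+\frac1nQ$ for a stochastic matrix $Q$, and $Q\Pi=\Pi Q=\Pi$. Hence $P^{c\tmix}=(1-n^{-c})\Pi+n^{-c}Q^c$. So the endpoints can be coupled with independent samples from $\pi$, each differing from its sample with probability at most $n^{-c}$. The selections depend on the walks only through their ends, so we may analyze them with these samples and add the coupling error to the failure probability.

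To schedule the walks, note that node $v$ starts at most $L\deg(v)$ of them, where $L=qw$. Since $\pi$ is stationary, the expected number of walks at $v$ stays at most $L\deg(v)$. So in any step, the expected number crossing a given edge in a given direction is at most $L/2$. It exceeds $L$ with probability at most $e^{-L/6}\le e^{-r/2}$, and we count this as a further failure. Otherwise $L$ rounds per step suffice. Replaying these rounds forward and backward shows that the links have cost $2c\tmix L=O(\tmix2^{4K}\log n)$.

\para{Total.}
The cost doubles $K-1$ times and ends at $O(S)$. Each level takes $O(1)$ runs of the current schedule, so the total time is also $O(S)$. There is one failure event per list, per walk, and per directed edge and step. Their number is polynomial in $n$, with exponent independent of $c$, and each has probability at most $n^{-c/2}$. A union bound finishes the proof.
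\end{proof}

We apply the lemma to the layers of a sorting network.

\begin{fact}[Batcher~\cite{Bat}; see Appendix~\ref{app}]\label{fact:sort}
For $N$ a power of two, there is a fixed sequence of $O(\log^2N)$ matchings on $N$ positions that sorts every input, if for each matching in turn every matched pair puts its two items in order.
\end{fact}

\begin{lemma}\label{lem:min}
After a preprocessing of $O(S\log^2n)$ rounds that succeeds w.h.p., the following operation can be performed any number of times, deterministically, in $R=O(S\log^2n)$ rounds per call. Every virtual node may submit an $O(\log n)$-bit record $(\mathit{key},\mathit{value})$, and it learns the least value submitted with its key.
\end{lemma}

\begin{proof}
Idle virtual nodes submit a dummy key. Sort the records lexicographically by Fact~\ref{fact:sort}, with the virtual nodes as positions. The records of each key now fill an interval, with the least value first.

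For $j=0,\dots,\log N-1$, each position $x<N-2^j$ shows its record to $x+2^j$, which copies the value if the keys agree and the value is smaller than its own. After step $j$, the first $2^{j+1}$ records of each interval hold its least value. Finally, undo the swaps of the sort, which returns each record to its owner.

For each $j$, the pairs $\{x,x+2^j\}$ form two matchings, according to the parity of $\lfloor x/2^j\rfloor$. So the whole procedure consists of $O(\log^2n)$ exchanges along matchings that depend only on $N$. The preprocessing applies Lemma~\ref{lem:matching} to each of them.
\end{proof}

\Main*

\begin{proof}
Make $W$ calls to Lemma~\ref{lem:min}. In call $j$, every node $v$ uses two of its virtual nodes. One submits $(\mathrm{ID}(v),0)$. The other submits $(\mathrm{ID}(t_i),\infty)$, where $(s_i,t_i)$ is the $j$th pair with source $v$, if there is one.

The source $s_i$ receives the value $0$, which only $t_i$ submitted under this key. Values are only forwarded and copied, and we let every node remember where each of its copies came from. Tracing this $0$ back therefore gives a path $P_i$ from $s_i$ to $t_i$. It uses at most one edge per round, so the dilation is at most $R$. Every message on $P_i$ is a record with key $\mathrm{ID}(t_i)$, so a message lies on at most $W$ paths. An edge carries at most $2R$ messages per call, so the congestion is at most $2W^2R$.

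To do the tracing, replay each call backward, replacing every message by the names $(\mathrm{ID}(s_i),j)$ of the at most $W$ paths that use it. This takes $O(WR)$ rounds per call and tells every node its neighbors on each path. The same replay can deliver a message from each $s_i$ to $t_i$. The total time is $O(W^2S\log^2n)=\tmix\cdot\sub$.
\end{proof}

\para{Loads proportional to degrees.}
The theorem is often quoted with each node $v$ allowed in $W\deg(v)$ pairs~\cite{SV}. The same proof gives this form. In each call, $v$ submits $\deg(v)$ requests, and also the keys $(\mathrm{ID}(v),1),\dots,(\mathrm{ID}(v),\deg(v))$ with value $\deg(v)$. In a first pass of $W$ calls, with no tracing, $s_i$ learns $\deg(t_i)$ from the key $(\mathrm{ID}(t_i),1)$. In a second pass, it requests a uniformly random key of $t_i$. W.h.p.\ every key is requested $O(W+\log n)$ times, and we trace as before.

\section{From Parallel to Distributed}\label{sec:pram}

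Lemma~\ref{lem:min} allows any number of records with the same key, so concurrent memory accesses need no further construction. We use the conventions of~\cite{GL}.

\para{Parallel Model Conventions.}
There are $2m$ processors and $\tO(mT)$ memory cells. The input consists of $n$ pointers, the $i$th of which leads to an array holding the degree of vertex $i$ and then its neighbors. A subgraph is output as an array of its edges.

\para{Distributed Model Conventions.}
Each node starts with its identifier and its neighbors. If the output is a subgraph, each node must learn which of its edges belong to it.

\Transform*

\begin{proof}
If $T>m$, one node can collect $G$, run the algorithm and announce the output subgraph in $O(m)$ rounds. So assume $T\le m$. Addresses then have $O(\log n)$ bits. We serve the reads of a step before its writes, and we let the smallest word win among concurrent writes.

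\para{Processors.}
The virtual nodes $0,\dots,2m-1$ act as the processors. The virtual nodes $N/2,\dots,N-1$ act as memory \textbf{modules}. These sets are disjoint because $N\ge4m$.

\para{Shared memory.}
Cell $a$ is stored at module $h(a)$, where $h$ is uniform and $r$-wise independent. To obtain $h$, broadcast a random polynomial of degree less than $r$ over a large enough field of size $2^{O(\log n)}$, and keep $\log(N/2)$ bits of its value. This takes $O(\tmix+r)$ rounds.

The PRAM execution is independent of $h$, and a step accesses at most $N/2$ distinct cells. A given module holds $r$ or more of them with probability at most $\binom{N/2}{r}(N/2)^{-r}\le1/r!$. So w.h.p.\ this happens for no module and no step.

The following two calls to Lemma~\ref{lem:min} serve one cell at every module that has a waiting request.
\begin{enumerate}
\item A processor waiting for cell $a$ submits key $h(a)$ and value $(a,z)$, where $z$ is the word to be written, or $0$ for a read. Each module $x$ submits $(x,\infty)$. The module and all processors waiting for it learn the lexicographically least request $(a,z)$. If it is a write, the module stores $z$ in cell $a$.
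\item The module submits key $x$ with the contents of cell $a$, and the processors waiting for $a$ submit $(x,\infty)$. They learn the contents and stop waiting.
\end{enumerate}
Repeating this $r$ times for the reads and then $r$ times for the writes simulates one step in $O(rR)=\tmix\cdot\sub$ rounds.

\para{Input data.}
Node $i$ knows its first port number $p_i$, and it learns the numbers of its neighbors in one round. Place its array at address $n+i+p_i$. Its $\deg(i)$ processors write this array and the pointer to it in $O(1)$ simulated steps.

\para{Output.}
Processor $p$ reads the $p$th output edge, if there is one, and submits this unordered pair as a key with value $0$. In the same call, virtual node $2m+p$ submits the edge of port $p$ with value $\infty$. It receives $0$ exactly when that edge is in the output, and its host is the owner of port $p$.
\end{proof}

\section{Conclusion and Open Problems}

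Routing and PRAM simulation in almost mixing time both follow from Lemma~\ref{lem:matching}, which connects the pairs of one publicly known matching. Ghaffari and Li ask whether the factor $\sub$ can be made polylogarithmic, and we do not resolve this. For width $\tO(1)$, everything after Lemma~\ref{lem:matching} loses only polylogarithmic factors and works for any power of two $N\ge4m$ of polynomial size. It would therefore suffice to prove that lemma with $N=\Theta(m)$ and $S=\tO(\tmix)$.

\appendix

\section{Standard Facts}\label{app}

\para{Batcher's network.}
To merge two sorted lists of length $\ell$, a power of two, use one comparison if $\ell=1$. Otherwise, recursively and in parallel, merge their odd-indexed entries into $a_1,\dots,a_\ell$ and their even-indexed entries into $b_1,\dots,b_\ell$. Then, in the sequence $a_1,b_1,a_2,b_2,\dots$, put each pair $b_i,a_{i+1}$ in order. For any threshold, the $a$'s below it outnumber the $b$'s below it by $0$, $1$ or $2$. In each case the items below the threshold form a prefix after the last layer, so the result is sorted. A merge has $\log(2\ell)$ layers, and merge sort gives Fact~\ref{fact:sort}.

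\para{Mixing time and conductance.}
The conductance $\Phi$ of $G$ is the minimum, over all cuts, of the number of cut edges divided by the smaller of the degree sums of the two sides. Sinclair and Jerrum~\cite{SJ} show that $\tmix=O(\Phi^{-2}\log n)$. Every connected graph has $\Phi\ge1/m$, and so $\tmix\le n^{O(1)}$.

\para{Random graphs.}
Consider $G(n,d)$ with $d=\Omega(\log n)$. A set $U$ of $s\le n/2$ nodes makes $sd$ picks. The probability that fewer than $sd/10$ of them leave $U$ is at most
\[
\binom{sd}{\lfloor sd/10\rfloor}(s/n)^{0.9sd}\le2^{sd/2}(s/n)^{0.9sd}\le(s/n)^{0.4sd}.
\]
There are at most $(en/s)^s\le(n/s)^{3s}$ such sets, and $(n/s)^s\ge(n/s)2^{s-1}\ge n$. So for large $n$, except with probability $n^{4-0.4d}$, at least $d|U|/10$ picks leave every $U$ with $|U|\le n/2$.

Delete loops and merge parallel edges, which can only remove bandwidth. By Chernoff bounds, w.h.p.\ every edge comes from at most $\lambda=O(d/n+\log n)$ picks, and every degree is at most $\Delta=O(\min\{d,n\})$. Thus $\Phi\ge d/(10\lambda\Delta)=\Omega(1/\log n)$ and $\tmix=O(\log^3n)$, as needed for Theorem~\ref{thm:random}.

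\end{document}
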